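\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,xcolor}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Pred}{\operatorname{Pred}}
\newcommand{\SR}{\textsc{-sr}}
\newcommand{\property}[1]{\medskip\noindent\textit{#1.}}

\title{Approximately Stable Roommates Is Hard\\ Almost up to the Existence Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The roommates problem asks how to pair up $2n$ agents, each of whom ranks all the others. A matching is $t$-stable if no two agents would both move up by at least $t$ ranks by leaving their partners for each other. An $(n-1)$-stable matching always exists when $n\ge4$, while deciding whether a $t$-stable matching exists is known to be NP-complete for $2\le t\le n-n^{\varepsilon}$. Hegarty has asked whether the problem is polynomial-time solvable for $t=n-d$, for every constant $d\ge 2$. In this paper, we show that it is not, unless $\mathrm{P}=\mathrm{NP}$: the problem is NP-complete for $t=n-3$, and in fact throughout the range $2\le t\le n-3$. This determines its complexity for all thresholds except the single value $t=n-2$. Our reduction has linear size, and so it also rules out subexponential algorithms under the Exponential Time Hypothesis.
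\end{abstract}

\section{Introduction}\label{sec:intro}

The roommates problem \citep{GS62} is a basic model of pair formation. There are $2n$ agents, each with a strict ranking of the others, and an outcome is a perfect matching. A matching is \emph{stable} if no two agents prefer each other to their partners. Stable matchings need not exist, but one can decide in polynomial time whether an instance has one \citep{Irving85}. With ties in the rankings, the question becomes NP-complete \citep{Ronn90}.

When changing partners is costly, agents will not do so for a small improvement. It is then natural to call a matching \emph{$t$-stable} if no two agents would both gain at least $t$ ranks by switching to each other. This idea has been proposed several times under different names \citep{ADN13,DB13,CSS19,FM25}; see \citet{Hegarty26} for its history. For the roommates problem, \citet{FM25} raised two questions: how large must $t$ be for a $t$-stable matching to be guaranteed, and how hard is it to decide whether one exists?

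The first question has been answered. For $n\ge4$, every instance has an $(n-1)$-stable matching, and some have no $(n-2)$-stable matching (\citealp[Theorem~1.4]{Hegarty26}, who also credits independent work of Chen, Zheng and Sai Smaran). On the second question, \citet[Theorem~1.5]{Hegarty26} proves NP-completeness for $2\le t\le n-n^{\varepsilon}$, for every fixed $\varepsilon>0$. This leaves the thresholds close to $n$, and he asks whether the problem is in P for $t=n-d$, for every constant $d\ge2$ \citep[Question~4.9]{Hegarty26}.

There is a good reason to hope so. When $t$ is close to $n$, an agent matched anywhere in roughly the upper half of her list cannot block. One can therefore match as many agents as possible in this way, and then try to repair the result. For $t=n-1$ this strategy succeeds, and the repairs needed are of constant size.

\begin{table}[t]
\centering
\begin{tabular}{lll}
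\toprule
Threshold & Deciding existence & Source\\
\midrule
$t=1$ & P & \citet{Irving85}\\
$2\le t\le n-n^{\varepsilon}$ & NP-c. & \citet{Hegarty26}\\
$n-n^{\varepsilon}<t\le n-3$ & \colorbox{black!15}{NP-c.} & Theorem~\ref{thm:main}\\
$t=n-2$ & open & \\
$t\ge n-1$, $n\ge 4$ & (+) & see \citet{Hegarty26}\\
\bottomrule
\end{tabular}
\caption{The complexity of $t$-stability with $2n$ agents. The shaded entry is new, and (+) marks the range in which every instance is a yes-instance.}
\label{table:results}
\end{table}

In this paper, we answer Hegarty's question in the negative, assuming $\mathrm{P}\ne\mathrm{NP}$: the problem is NP-complete already for $t=n-3$. The same reduction works for every $t$ between $6$ and $n-3$, and together with the known hardness for constant thresholds it yields the picture in Table~\ref{table:results}. We do not settle the case $t=n-2$.

Our starting point is the instance without an $(n-2)$-stable matching presented by \citet[Section~2]{Hegarty26}. From it we take two ingredients: a triangle of agents with cyclic preferences, and a population of couples that cannot be broken up, by a counting argument. What we add is a way to fit a large gadget \emph{inside} this population, leaving only six agents outside it. One of them, the \emph{guard}, is forced to accept a very poor partner. She then threatens to block with every agent of the gadget, which confines these agents to a few prescribed partners. Three further agents make sure that the guard cannot be bypassed.

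\section{Preliminaries}\label{sec:prelim}

An \emph{instance} consists of a set $N$ of $2n$ agents and, for each $v\in N$, a bijection $\rho_v\colon N\setminus\{v\}\to\{1,\dots,2n-1\}$. We call $\rho_v(u)$ the \emph{rank} of $u$ in the list of $v$; smaller ranks are better. All matchings are perfect, and $M(v)$ is the partner of $v$ in the matching $M$. The \emph{gain} of $v$ from $u$ is $\rho_v(M(v))-\rho_v(u)$.

Fix an integer $t\ge1$. A pair $\{u,v\}$ \emph{blocks} $M$ if each of $u$ and $v$ gains at least $t$ from the other, and $M$ is \emph{$t$-stable} if no pair blocks it. An agent $v$ is \emph{happy} if $\rho_v(M(v))\le t$. A happy agent gains at most $t-1$ from anyone, so she belongs to no blocking pair.

We will reduce from a version of the problem of finding a path that avoids forbidden pairs \citep{GMO76}. A \emph{twin digraph} is an acyclic digraph $D$ with all in- and out-degrees at most $3$, whose vertex set $\Lambda$ is partitioned into pairs $\{\lambda,\bar\lambda\}$ of \emph{twins}. It comes with a vertex $\sigma$ that has no incoming arcs and a vertex $\tau$ that has no outgoing arcs. A \emph{good path} is a directed path from $\sigma$ to $\tau$ that does not contain two twins. The following lemma is routine, and is proved in Appendix~\ref{app:aux}.

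\begin{lemma}\label{lem:path}
Given a \textsc{3sat} formula $\varphi$ with $m$ clauses, one can construct in polynomial time a twin digraph with at most $11m+2$ vertices that has a good path if and only if $\varphi$ is satisfiable.
\end{lemma}

\section{Properties of Preference Lists}\label{sec:properties}

For $t$ close to $n$, every agent is happy with about half of all other agents, so we cannot restrict her to a short list of options. We will control her by a global count instead.

A \emph{block system} consists of a set $R\subseteq N$, a partition of $R$ into \emph{blocks}, and a partition of each block into two \emph{sides} of equal size. Two agents on opposite sides of the same block are \emph{neighbours}. In addition, each $v\in R$ has a \emph{window} $W(v)$, which is an initial segment of her list. We require two properties.

\property{Attached} If $u$ and $v$ are neighbours, then $\rho_v(u)+t\le |W(v)|+1$. Thus an agent matched outside her window gains at least $t$ from each of her neighbours.

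\property{Unrequited} If $u,v\in R$ are not neighbours, then $u\notin W(v)$ or $v\notin W(u)$.

\medskip
Given a matching $M$, an agent $v\in R$ is \emph{displaced} if $M(v)$ is not her neighbour. A displaced agent is \emph{content} if $M(v)\in W(v)$, and \emph{discontent} otherwise. We write $c^+$ and $c^-$ for the numbers of content and discontent agents, respectively, whose partners lie outside $R$. The next lemma extends the counting argument for couples in \citet[Section~2]{Hegarty26}.

\begin{lemma}\label{lem:count}
Let $M$ be a $t$-stable matching in an instance with a block system.
\begin{enumerate}
\item[(a)] No two neighbours are both discontent.
\item[(b)] We have $c^-\le c^+$.
\item[(c)] If $c^-=c^+$, then every content agent has a discontent neighbour.
\end{enumerate}
\end{lemma}

\begin{proof}
By attachment, two discontent neighbours would block. This proves (a).

The two sides of a block contain the same number $j$ of displaced agents, since its other agents are matched across the sides. By (a), the discontent agents of the block all lie on one side. So the block contains at most $j$ discontent agents and at least $j$ content ones. These two numbers agree only if the displaced agents on one side are all discontent and those on the other side are all content. Let $\Delta$ be the total number of discontent agents minus the total number of content agents. Summing over blocks gives $\Delta\le0$.

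Now count along the pairs of $M$. If a displaced agent has her partner in $R$, then the partner is displaced too. At most one of the two is content, because windows are unrequited. Such a pair contributes at least $0$ to $\Delta$, and hence $c^--c^+\le\Delta\le 0$. This proves (b). If $c^-=c^+$, then $\Delta=0$, so the two numbers agree in every block, which gives (c).
\end{proof}

Unrequited windows can be obtained by orienting a graph. We will need to prescribe some of the arcs, which the following lemma allows (see Appendix~\ref{app:aux} for the proof).

\begin{lemma}\label{lem:orient}
Let $\Gamma$ be a graph of minimum degree at least $2k$, in which some edge-disjoint triangles have been oriented cyclically. In polynomial time, we can orient the remaining edges so that every vertex has out-degree at least $k$.
\end{lemma}

\section{Hardness Results}\label{sec:results}

Let $t(n)$ be an integer-valued function that is computable in time polynomial in $n$. We study the following problem, which clearly lies in NP.

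\medskip
\noindent $t$\SR\\
\textit{Instance:} A roommates instance with $2n$ agents.\\
\textit{Question:} Is there a $t(n)$-stable matching?
\medskip

Our main result is a reduction in which the number of agents and the threshold can both be chosen freely.

\begin{theorem}\label{thm:reduction}
Given a twin digraph $D$ with vertex set $\Lambda$ and integers $n\ge3|\Lambda|+5$ and $6\le t\le n-3$, one can construct in time polynomial in $n$ an instance with $2n$ agents that has a $t$-stable matching if and only if $D$ has a good path.
\end{theorem}

Combined with Lemma~\ref{lem:path}, this immediately gives the answer to Hegarty's question.

\begin{theorem}\label{thm:constant}
For every constant $d\ge3$, the problem $(n-d)$\SR{} is NP-complete.
\end{theorem}

More generally, hardness holds in the whole range.

\begin{theorem}\label{thm:main}
If $2\le t(n)\le n-3$ for all sufficiently large $n$, then $t$\SR{} is NP-complete.
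\end{theorem}

\begin{remark}
Theorems~\ref{thm:reduction} and~\ref{thm:constant} do not rely on earlier results about $t$-stability. The proof of Theorem~\ref{thm:main}, given in Appendix~\ref{app:main}, uses Hegarty's hardness result for the four constant thresholds $2$, $3$, $4$ and $5$.
\end{remark}

\section{The Reduction}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:reduction}. The idea is as follows. One member of the triangle must be matched outside it, and her only safe partner is the guard $z$. This takes $z$ away from her favourite agent $q$, who must then find a partner in the block system. A chain of displacements starts, and it can only end with the pair $\{s,p\}$. Because $z$ is unhappy, the chain has to follow the arcs of $D$, and by Lemma~\ref{lem:count}(a) it cannot visit two twins. If the triangle tries to take any other agent from the block system, then one of $p$, $q$ and $s$ blocks with that agent.

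\subsection*{Agents and Blocks}

There are seven special agents: the \emph{triangle} $A=\{a_0,a_1,a_2\}$, with subscripts taken modulo $3$, and the agents $z$, $p$, $q$, $s$. The other $2n-7$ agents form a set $O$, which consists of
\begin{itemize}
\item two \emph{vertex agents} $x_\lambda$ and $y_\lambda$ for every $\lambda\in\Lambda$;
\item one \emph{final agent} $f$;
\item $2n-8-2|\Lambda|$ \emph{padding agents}, grouped into couples.
\end{itemize}
Let $G$ consist of the vertex agents and $f$; we call these agents \emph{guarded}. Since $|G|=2|\Lambda|+1\le n-3$, we can partition $O$ into sets $O_1$ and $O_2$ with
\[ G\subseteq O_1,\qquad |O_1|=n-3,\qquad |O_2|=n-4. \]
In particular, $O_2$ contains only padding agents.

Let $R=O\cup\{s\}$. Each couple of padding agents is a block, and so is $\{f,s\}$. Each pair of twins gives a block with sides $\{x_\lambda,y_{\bar\lambda}\}$ and $\{y_\lambda,x_{\bar\lambda}\}$. The agents outside $R$ are $a_0,a_1,a_2,z,p,q$.

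Every guarded agent has a set of at most three \emph{predecessors}:
\begin{align*}
\Pred(x_\sigma)&=\{q\}, & \Pred(x_\lambda)&=\{y_\kappa : \kappa\to\lambda\text{ is an arc of }D\}\quad\text{for }\lambda\ne\sigma,\\
\Pred(f)&=\{y_\tau\}, & \Pred(y_\lambda)&=\varnothing .
\end{align*}
If $y_\kappa\in\Pred(v)$, we call $v$ a \emph{successor} of $y_\kappa$. Each $y_\kappa$ has at most three successors, and none of them is her neighbour.

Let $\Gamma$ be the graph on $O$ in which two agents are adjacent unless they are neighbours. Its minimum degree is at least $(2n-8)-2=2(n-5)$. For each agent $y_\kappa$ and each of her successors $v$, pick a padding agent $e$ that has not been picked before, and orient the triangle $y_\kappa\to v\to e\to y_\kappa$. This uses at most $3|\Lambda|$ of the at least $4|\Lambda|+2$ padding agents, and the triangles are edge-disjoint. By Lemma~\ref{lem:orient}, we can complete the orientation so that all out-degrees are at least $n-5\ge t-2$.

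For each $v\in O$, let $\Out(v)$ be a list of exactly $t-2$ out-neighbours of $v$ that begins with her successors, if she has any. This is possible since $t-2\ge4$. Note that $\Out(v)$ contains no neighbour and no predecessor of $v$.

\subsection*{Preferences}

Every agent in $O$ gives the last three ranks to $A$. The tops of their lists are as follows, and all remaining ranks are filled arbitrarily.
\begin{itemize}
\item \emph{A vertex agent $v$ with $k$ predecessors.} If $v=x_\lambda$, ranks $1$ and $2$ go to $y_\lambda$ and $x_{\bar\lambda}$; if $v=y_\lambda$, they go to $x_\lambda$ and $y_{\bar\lambda}$. The guard $z$ has rank $k+3$, and the other ranks from $3$ to $t+1$ go to $\Out(v)$, in order. Next comes $p$ at rank $t+2$, followed by $\Pred(v)$ at ranks $t+3,\dots,t+k+2$. The window consists of the first $t+1$ agents.
\item \emph{The final agent $f$.} She ranks $s$ first and $z$ third, and the other ranks from $2$ to $t$ go to $\Out(f)$. Next come $p$ at rank $t+1$ and $y_\tau$ at rank $t+2$. The window consists of the first $t$ agents.
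\item \emph{A padding agent $v$.} She ranks her neighbour first and $z$ second, and ranks $3$ to $t$ go to $\Out(v)$. Next come $p,q,s$ at ranks $t+1,t+2,t+3$. The window consists of the first $t$ agents.
\end{itemize}
The lists of the special agents are given below, from best to worst. The numbers are ranks, sets are ordered arbitrarily, and dots stand for the agents of $O$ that are not otherwise listed.
\begin{align*}
a_i&:\quad \underbrace{a_{i+1}}_{1},\ \underbrace{z}_{2},\ \dots,\ \underbrace{a_{i-1}}_{t+1},\ \dots,\ \underbrace{p,\ q,\ s}_{\ge 2n-3}\\
z&:\quad \underbrace{q,\ G}_{\le n-2},\ \dots,\ p,\ s,\ \underbrace{A}_{\ge 2n-3}\\
p&:\quad \underbrace{O_1}_{\le n-3},\ O_2,\ \underbrace{s,\ z,\ q,\ A}_{\ge 2n-6}\\
q&:\quad \underbrace{z}_{1},\ \underbrace{x_\sigma}_{2},\ \underbrace{O_2}_{\le n-2},\ \dots,\ \underbrace{p,\ s,\ A}_{\ge 2n-5}\\
s&:\quad \underbrace{O_2}_{\le n-4},\ \underbrace{f}_{n-3},\ \dots,\ \underbrace{p}_{n-4+t},\ \dots,\ z,\ q,\ A
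\end{align*}
In the list of $s$, exactly $t-2$ agents lie between $f$ and $p$; they are taken from the $n-4$ agents of $O_1\setminus\{f\}$. The window of $s$ consists of her first $n-4+t$ agents, so it ends with $p$.

This defines a block system. Attachment can be read off the lists. Windows are unrequited within $O$ because the lists $\Out(v)$ come from an orientation, and $s$ lies in no window except that of her neighbour $f$. We record three more facts.
\begin{enumerate}
\item[(F1)] The only agents outside $R$ that lie in a window are $z$ and $p$. Moreover, $z$ lies only in windows of agents in $O$, and $p$ lies only in $W(s)$.
\item[(F2)] Suppose that $w\in O$ is matched with a member of $A$. If $w\in O_1$, she gains at least $t$ from $p$. If $w\in O_2$, she gains at least $t$ from each of $q$ and $s$. Indeed, these agents have rank at most $t+3$, while her partner has rank at least $2n-3\ge2t+3$.
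\item[(F3)] Let $v\in G$. The agents outside $W(v)$ whose rank is less than $\rho_v(z)+t$ are exactly $p$ and the predecessors of $v$.
\end{enumerate}

\subsection*{Good Path $\Rightarrow$ Stable}

Let $\sigma=\lambda_1,\dots,\lambda_r=\tau$ be a good path. Let $M$ contain the pairs
\[ \{a_0,z\},\quad \{a_1,a_2\},\quad \{q,x_\sigma\},\quad \{y_{\lambda_i},x_{\lambda_{i+1}}\}\ \ (1\le i<r),\quad \{y_\tau,f\},\quad \{s,p\}, \]
as well as all couples of padding agents and the pairs $\{x_\lambda,y_\lambda\}$ for $\lambda$ not on the path.

Each $y_{\lambda_i}$ is matched with a successor, whose rank is at most $6\le t$. The agents $a_0$, $a_1$ and $q$, the padding agents, and the vertex agents off the path all have their first or second choice. All of these agents are happy. So a blocking pair would have to lie in
\[ \{a_2,s,z,p\}\cup X,\qquad\text{where } X=\{x_{\lambda_1},\dots,x_{\lambda_r},f\}. \]
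We rule out these agents in turn.
\begin{itemize}
\item The partner of $a_2$ has rank $t+1$. So $a_2$ gains at least $t$ only from $a_0$, who is happy.
\item The partner of $s$ has rank $n-4+t$. So $s$ gains at least $t$ only from agents in $O_2$, who are happy.
\item Each $v\in X$ is matched with a predecessor. By (F3), she gains at least $t$ only from agents she ranks above $z$, and these lie in $W(v)\cap R$. As $s$ has been ruled out, a blocking pair containing $v$ consists of two members of $X$, each in the window of the other. Since windows are unrequited, they are neighbours. They must then be $x_\lambda$ and $x_{\bar\lambda}$ for some $\lambda$, but the path contains no twins.
\item Only the pair $\{z,p\}$ is left, and $p$ prefers her partner $s$ to $z$.
\end{itemize}
Hence $M$ is $t$-stable.

\subsection*{Stable $\Rightarrow$ Good Path}

Let $M$ be a $t$-stable matching.

\begin{lemma}\label{lem:triangle}
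No member of $A$ is matched with an agent in $O$.
\end{lemma}

\begin{proof}
Suppose that $a_i$ is matched with $w\in O$. By (F1), $w$ is discontent, so $c^-\ge1$.

First assume that $\{s,p\}\in M$. If $w\in O_1$, then $p$ gains at least $(2n-6)-(n-3)\ge t$ from $w$. If $w\in O_2$, then $s$ gains at least $(n-4+t)-(n-4)=t$ from $w$. In both cases (F2) yields a blocking pair.

Now assume that $\{s,p\}\notin M$. By (F1), only the partner of $z$ can count towards $c^+$. Lemma~\ref{lem:count}(b) then gives $c^-=c^+=1$. So $a_i$ and $z$ have partners in $R$, and no other agent outside $R$ does. It follows that the partners of $p$ and $q$ lie in $A\cup\{p,q\}$. If $w\in O_1$, then $p$ gains at least $(2n-6)-(n-3)\ge t$ from $w$. If $w\in O_2$, then $q$ gains at least $(2n-5)-(n-2)\ge t$ from $w$. Again (F2) yields a blocking pair.
\end{proof}

\begin{lemma}\label{lem:guard}
The guard $z$ is matched with a member of $A$.
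\end{lemma}

\begin{proof}
Suppose not. Since $|A|$ is odd, some $a_i$ is matched outside $A$. By Lemma~\ref{lem:triangle}, her partner is $p$, $q$ or $s$, so she gains at least $(2n-3)-(t+1)\ge t$ from $a_{i-1}$. The partner of $a_{i-1}$ is not $a_i$, not $z$, and not in $O$. It is therefore one of $a_{i-2},p,q,s$, all of whom have rank at least $t+1$ in her list. As $a_{i-1}$ ranks $a_i$ first, the pair $\{a_{i-1},a_i\}$ blocks.
\end{proof}

\begin{lemma}\label{lem:tight}
We have $\{s,p\}\in M$ and $c^-=c^+$. Every discontent agent in $G$ is matched with one of her predecessors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:guard}, $z$ gains at least $(2n-3)-(n-2)\ge t$ from $q$ and from every agent in $G$. Since $q$ ranks $z$ first and $\{q,z\}$ does not block, the partner of $q$ has rank between $2$ and $t$, and so lies in $O$. This partner is discontent by (F1), and thus $c^-\ge1$. As $z$ is not matched into $R$, (F1) and Lemma~\ref{lem:count}(b) force $\{s,p\}\in M$ and $c^-=c^+=1$.

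Let $v\in G$ be discontent. Since $\{v,z\}$ does not block, the partner of $v$ has rank less than $\rho_v(z)+t$. By (F3), this partner is $p$ or a predecessor of $v$, and $p$ is matched with $s$.
\end{proof}

We now trace a path backwards from $\tau$. By Lemma~\ref{lem:tight}, $s$ is content and Lemma~\ref{lem:count}(c) applies. So $f$, the only neighbour of $s$, is discontent, and is therefore matched with $y_\tau$.

Suppose that some $y_\lambda$ is matched with one of her successors. Then $y_\lambda$ is content, so one of her neighbours $x_\lambda$ and $y_{\bar\lambda}$ is discontent. By Lemma~\ref{lem:tight}, it cannot be $y_{\bar\lambda}$, who has no predecessors. Hence $x_\lambda$ is discontent and is matched with a predecessor. Either $\lambda=\sigma$, or this predecessor is $y_\kappa$ for some arc $\kappa\to\lambda$. In the latter case $y_\kappa$ is matched with one of her successors, and we can repeat the argument.

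As $D$ is acyclic, the process stops, and it can only stop at $\sigma$. We obtain a path from $\sigma$ to $\tau$ such that $x_\lambda$ is discontent for each of its vertices $\lambda$. Since $x_\lambda$ and $x_{\bar\lambda}$ are neighbours, Lemma~\ref{lem:count}(a) shows that the path is good. This completes the proof of Theorem~\ref{thm:reduction}. \qed

\section{Applications}\label{sec:applications}

\paragraph{Exact algorithms.}
Our reduction uses a linear number of agents, which gives a running-time lower bound.

\begin{corollary}
Suppose that $6\le t(n)\le n-3$ for all sufficiently large $n$. Unless the Exponential Time Hypothesis fails, $t$\SR{} cannot be solved in time $2^{o(n)}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:path} and Theorem~\ref{thm:reduction}, a large formula with $m$ clauses reduces to an instance with $n=33m+11$. The hypothesis rules out algorithms for \textsc{3sat} that run in time $2^{o(m)}$ \citep{IPZ01}.
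\end{proof}

\paragraph{Improving on the guarantee.}
For $n\ge 4$, an $(n-1)$-stable matching can be found in polynomial time \citep{Hegarty26}. Theorem~\ref{thm:constant} shows that it is NP-hard to tell whether this guarantee can be improved by two. In particular, unless $\mathrm{P}=\mathrm{NP}$, there is no algorithm for $t$-stability with running time $n^{g(n-t)}$, for any function $g$.

\paragraph{Local repairs.}
We can also see directly why constant-size repairs stop working at $t=n-3$.

\begin{corollary}
For every $n\ge11$ and $t=n-3$, there is an instance with $2n$ agents that has a $t$-stable matching, as well as a matching with only three unhappy agents, but in which every $t$-stable matching has at least $\lfloor (n-5)/6\rfloor$ unhappy agents.
\end{corollary}

\begin{proof}
Apply the construction to a directed path from $\sigma$ to $\tau$ with $\ell=\lfloor (n-5)/6\rfloor$ vertices, each of which has an isolated vertex as its twin. The path is good, so a $t$-stable matching exists. As shown in Section~\ref{sec:reduction}, in every such matching the $\ell$ agents $x_\lambda$ on the path are discontent, and hence unhappy. On the other hand, match every agent in $O$ with her first choice and add the pairs $\{z,q\}$, $\{a_1,a_2\}$ and $\{a_0,p\}$. Since $\rho_s(f)=n-3=t$, only $a_0$, $a_2$ and $p$ are unhappy.
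\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that relaxing stability by a rank threshold leads to an NP-complete problem from $t=2$ up to two steps below the point at which existence is guaranteed. Close to that point, few agents can be kept out of everyone else's upper half. Our reduction shows that a constant number of them is enough, because a single unhappy agent can constrain linearly many others.

The obvious remaining question concerns $t=n-2$. Our construction does not extend to this value: with six agents outside the block system, the orientation supplies only $n-5$ agents for each list $\Out(v)$, and $t-2$ are needed. It would be interesting to know whether a more economical reduction exists, or whether the repair arguments for $t=n-1$ can be pushed one step further.

\begin{thebibliography}{99}
\bibitem[Fanelli and Moscardelli(2025)]{FM25}
A.~Fanelli and L.~Moscardelli, 2025.
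Work on $k$-stability in the roommates problem, cited here as described by Hegarty (2026), where it is reference~[8].
\end{thebibliography}

\appendix

\section{Proofs of Lemmas~\ref{lem:path} and~\ref{lem:orient}}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
By repeatedly deleting clauses that contain a pure literal, we may assume that every variable occurs both positively and negatively. Let $\varphi$ have variables $\xi_1,\dots,\xi_\nu$ and clauses $C_1,\dots,C_m$. There are at most $3m$ occurrences of literals, so $\nu\le3m/2$.

Introduce vertices $j_0,\dots,j_{\nu+m}$, each with an isolated vertex as its twin, and set $\sigma=j_0$ and $\tau=j_{\nu+m}$. For every occurrence $o$ of a literal, introduce twins $o$ and $\bar o$. This gives at most $2(\nu+m+1)+6m\le 11m+2$ vertices. Add arcs as follows.
\begin{itemize}
\item For each variable $\xi_i$, join $j_{i-1}$ to $j_i$ by two directed paths. The \emph{true} path passes through the vertices $\bar o$ for all occurrences $o$ of $\neg\xi_i$. The \emph{false} path passes through the vertices $\bar o$ for all occurrences $o$ of $\xi_i$.
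\item For each clause $C_i$ and each occurrence $o$ in it, add the path $j_{\nu+i-1}\to o\to j_{\nu+i}$.
\end{itemize}
The digraph is acyclic, with in- and out-degrees at most $3$. A path from $\sigma$ to $\tau$ amounts to a truth assignment together with a choice of one occurrence in each clause. It contains $\bar o$ exactly when the literal at $o$ is false. So it is good exactly when all chosen literals are true.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orient}]
Delete the edges of the triangles, and add a new vertex adjacent to all vertices of odd degree. All degrees are now even, so we can orient each component along an Euler tour. Then remove the new vertex and restore the triangles. At every vertex, the in-degree and the out-degree differ by at most one. Their sum is at least $2k$, so the out-degree is at least $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

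We use the following special case of \citet[Theorem~1.5]{Hegarty26}: for each constant $t\in\{2,3,4,5\}$, the problem $t$\SR{} is NP-complete. Since the function $t(n)$ may move back and forth between small and large values, we also need to be able to enlarge instances.

\begin{lemma}\label{lem:pad}
Given an instance $I$ with $2n'$ agents and integers $t\ge 1$ and $n\ge n'+t$, one can construct in time polynomial in $n$ an instance with $2n$ agents that has a $t$-stable matching if and only if $I$ does.
\end{lemma}

\begin{proof}
Add $h=n-n'\ge t$ couples of new agents, and let the old agents append the new agents to the ends of their lists. The graph on the new agents in which only the members of a couple are non-adjacent has degree $2(h-1)$. By Lemma~\ref{lem:orient}, it has an orientation with out-degrees at least $h-1\ge t-1$. Each new agent ranks the other member of her couple first, then $t-1$ of her out-neighbours, and then everyone else.

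With the couples as blocks and windows of size $t$, the new agents form a block system, and no old agent lies in a window. In a $t$-stable matching we thus have $c^+=0$, and so $c^-=0$ by Lemma~\ref{lem:count}(b). Hence the old agents are matched among themselves, and they form a $t$-stable matching of $I$. Conversely, a $t$-stable matching of $I$ stays $t$-stable when we add the couples, because all new agents are happy.
\end{proof}

Now let $2\le t(n)\le n-3$ for all $n\ge n_0$, and let $\varphi$ be a \textsc{3sat} formula. Compute the twin digraph of Lemma~\ref{lem:path}, with vertex set $\Lambda$. For each $i\in\{2,3,4,5\}$, also compute an instance $I_i$ with $2n_i$ agents that has an $i$-stable matching if and only if $\varphi$ is satisfiable. Set
\[ n=\max\{n_0,\ 3|\Lambda|+5,\ n_2+5,\ n_3+5,\ n_4+5,\ n_5+5\}, \]
which is polynomial in the size of $\varphi$, and compute $t=t(n)$. If $t\ge6$, apply Theorem~\ref{thm:reduction}. Otherwise, apply Lemma~\ref{lem:pad} to $I_t$. In both cases we obtain an instance with $2n$ agents that has a $t(n)$-stable matching if and only if $\varphi$ is satisfiable. \qed

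\end{document}
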